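# Temporal order induced by quantum noise at arbitrarily weak coupling in a minimal atom-cavity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated Wigner simulations of a minimal three-mode model indicate that quantum noise produces signatures of a limit cycle slightly below the mean-field threshold. We prove that the threshold disappears altogether when the third mode is fast enough to act as a Kerr nonlinearity. The result concerns the exact Lindblad equation and holds for every particle number and every nonzero coupling, including couplings for which the normal phase is stable in mean-field theory. The model has no steady state. From any initial state it develops an oscillation whose amplitude grows at least as $t^{10/13}$ and whose phase correlation function becomes undamped. We also obtain the asymptotic waveform: the cavity field changes sign periodically, and the photon number pulsates at twice the atomic frequency. With weak atomic damping, this oscillation becomes the steady state. The conclusions carry over to the three-mode model on arbitrarily long time windows if its third frequency is large enough.

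## I. Introduction

Noise usually limits the coherence of a self-sustained oscillation, but it can also help one to appear. Both effects matter for limit cycles (LCs) in atom-cavity systems, which have been observed as continuous time crystals [1] and explained by a minimal bosonic model [2]. Tuquero and Cosme [3] studied this model in the truncated Wigner approximation (TWA). They found oscillating trajectories a few percent below the mean-field (MF) transition from the superradiant (SR) phase to the LC, and suggested that quantum noise induces temporal order. At small particle number, a minority of their trajectories showed large, sign-changing oscillations.

Oscillating trajectories alone do not establish temporal order. The Liouvillian analysis of Dutta, Zhang and Haque [4] gives a finite coherence time on the stable side of a Hopf bifurcation, even in the classical limit. Simulations of the full atom-cavity system show that noise can speed up the approach to an LC [5]. Two recent works are closer to our mechanism. Schmid *et al.* [6] found that a negative Kerr term in the open Dicke model lets a stationary bright phase coexist with the normal phase (NP). Tuquero, Seibold and Zilberberg [7] showed that weak noise drives a nonlinear dimer with explicit gain onto runaway trajectories. To our knowledge, the exact long-time quantum dynamics of the minimal model, whose only bath is vacuum loss, has not been determined.

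In this paper we determine it in the Kerr limit of the model. The small shift of the onset found in Ref. [3] becomes a shift to zero coupling. The oscillation occurs with probability tending to one, and its coherence time diverges at fixed particle number. We use neither the TWA nor simulations.

The proof adapts several known tools: corrected energy functions for classical anharmonic chains [8], moving weights from scattering theory [9], the partial Husimi representation [10], and the invariance of the support of a steady state [11].

Section II states the model and the results. Section III proves that large oscillations are amplified. Section IV shows that no state avoids this amplification and derives the form of the oscillation. Section V concludes.

## II. Minimal dissipative system and key results

### A. Minimal model

Write $n=a^\dagger a$, $n_b=b^\dagger b$, $q=a+a^\dagger$, $p=i(a^\dagger-a)$ and $X=b+b^\dagger$. In units with $\omega_{10}=1$, the Hamiltonian of Ref. [3] is

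$$H_3=\omega_pn+n_b+\lambda qX+\omega_{20}\hat c^\dagger\hat c+\chi\sqrt N\,n(\hat c+\hat c^\dagger).\tag{1}$$

For large $\omega_{20}$ the third mode can be eliminated [2], which gives

$$H=\omega_pn-Un^2+n_b+\lambda qX,\qquad U=N\chi^2/\omega_{20}.\tag{2}$$

At fixed $N\chi$ one has $U\propto1/N$. The dynamics is

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\left(2a\rho a^\dagger-\{n,\rho\}\right).\tag{3}$$

We assume $U,\kappa,\lambda>0$ and allow any real $\omega_p$. The sign of $\lambda$ is immaterial. For $\omega_p>0$ and $\lambda<\lambda_{\rm cr}=[(\kappa^2+\omega_p^2)/4\omega_p]^{1/2}$, the NP is a stable MF fixed point.

Call a state *smooth* if all moments of $\mathcal N=n+n_b+1$ are finite. The Kerr term commutes with $\mathcal N$, so $\mathcal L^\dagger\mathcal N^j\le C_j\mathcal N^j$. This holds uniformly when the Hamiltonian and the jump operator are truncated at large $\mathcal N$. By Duhamel's formula, the truncated evolutions converge to a trace-preserving semigroup $\Phi_t$. It preserves smoothness, and finite matrices in the Fock basis form a core for its generator (see Ref. [12] for the general theory). The same construction works with the jump operators $a^\dagger$ or $b$, and for Eq. (1) with $\mathcal N^2+\hat c^\dagger\hat c$ in place of $\mathcal N$.

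### B. Key findings

Probabilities refer to the Husimi distribution, that is, to heterodyne measurements. We write the outcome for $b$ as $\beta=iAe^{-i\theta}$, so that $\beta+\beta^*=2A\sin\theta$, and the outcome for $a$ as $A^{1/3}\zeta$. Temporal order is measured with the phase operator $\Theta=(n_b+1)^{-1/2}b$, through

$$g(t,\tau)=\langle\Theta^\dagger(t+\tau)\Theta(t)\rangle={\rm Tr}[\Theta^\dagger\Phi_\tau(\Theta\rho_t)].$$

**Theorem.** Equation (3) has no steady state. There is a constant $c>0$ such that the following hold for every initial state.

1. *Growth.* ${\rm Prob}_t(A\ge ct^{10/13})\to1$ as $t\to\infty$.
2. *Coherence.* $g(t,\tau)\to e^{i\tau}$ as $t\to\infty$, uniformly for bounded $\tau\ge0$.
3. *Waveform.* The distribution of $(\zeta,\theta)$, averaged over $0\le t\le T$, converges as $T\to\infty$. In the limit, $\theta$ is uniform and $\zeta$ is the real cube root
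$$\zeta=(\lambda\sin\theta/U)^{1/3}.\tag{4}$$

The field thus changes sign twice per period, and the photon number follows $|\sin\theta|^{2/3}$, with fundamental frequency $2\omega_{10}$. These are the symmetry and the frequency of the pulsating trajectories reported for $N=10^3$ in Ref. [3].

**Corollary 1 (weak damping).** Add the loss term $\gamma(2b\rho b^\dagger-\{n_b,\rho\})$ to Eq. (3). Steady states exist for every $\gamma>0$. In any family of them with $\gamma\to0$, $A\to\infty$ in probability, the stationary correlation function tends to $e^{i\tau}$, and $(\zeta,\theta)$ has the limit in part 3.

**Corollary 2 (three modes).** Use $H_3$ in Eq. (3), and let $\omega_{20}\to\infty$ at fixed $U$.

(a) If $\hat c$ starts in vacuum, the state of $(a,b)$ and $g(t,\tau)$ converge to those of the Kerr model, uniformly on bounded time intervals. Parts 1 and 2 therefore hold to any accuracy on arbitrarily long late-time windows.

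(b) The population of any fixed finite set of Fock states, averaged over $0\le t\le T$, tends to zero as $\omega_{20},T\to\infty$. This holds at any relative rate and uniformly in the initial state.

The mechanism is as follows. A large oscillation of $b$ acts as a slow drive, which the Kerr field follows except when the drive passes through zero. Each passage leaves the cavity excited. These excitations have negative energy because the Kerr term is negative, so $b$ gains energy as they are created and lost. This amplification is classical and operates far from the MF fixed points. Quantum noise ensures that the system reaches it.

## III. Large-amplitude dynamics

### A. Representation and methods

Below, $c$ and $C$ denote positive constants that may change from line to line, and $\langle s\rangle=(1+s^2)^{1/2}$ for a real number $s$.

A *symbol* $Z(\beta)$ is a polynomial in $a,a^\dagger$ with smooth coefficients of polynomial growth in $\beta$. Its expectation is

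$$\langle Z\rangle=\int\frac{d^2\beta}{\pi}\,{\rm Tr}_a\big[Z(\beta)\langle\beta|\rho|\beta\rangle\big].$$

Since $\langle\beta|\rho|\beta\rangle\ge0$, operator inequalities that hold for each $\beta$ pass to expectations. Using $\langle\beta|b\rho|\beta\rangle=(\beta+\partial_{\beta^*})\langle\beta|\rho|\beta\rangle$ and integrating by parts, we obtain for smooth states the exact equation $d\langle Z\rangle/dt=\langle\mathcal AZ\rangle$. Here $\mathcal A=\mathcal A_0+\mathcal B$, with

$$\begin{aligned}\mathcal A_0Z&=\partial_\theta Z+i[h,Z]+\kappa(2a^\dagger Za-\{n,Z\}),\\ \mathcal BZ&=i\lambda\left[(\partial_{\beta^*}Z)\,q-q\,\partial_\beta Z\right],\\ h&=\omega_pn-Un^2+Fq,\qquad F=2\lambda A\sin\theta.\end{aligned}\tag{5}$$

The term $\mathcal B$ is the back-action on $b$. The power delivered to $b$ is $P=\mathcal AA^2=-(\partial_\theta F)q$.

We repeatedly use the following inequalities, valid for $\eta>0$ and any displaced annihilation operator $d$:

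$$\pm(Y^\dagger Z+Z^\dagger Y)\le\eta Y^\dagger Y+\eta^{-1}Z^\dagger Z,\qquad(v^*d+vd^\dagger)^2\le|v|^2(4d^\dagger d+2).\tag{6}$$

For power counting, choose $R\ge1$ and put

$$\Omega=(A^2+R^2)^{1/2},\qquad\Lambda=n+\Omega^{2/3},\qquad\nu=\Lambda/\Omega^{2/3}.$$

We write $Z=\mathcal O(\Lambda^k)$ if $Z$ has degree at most $2k$ and its monomials of degree $j$ have coefficients $O(\Omega^{(2k-j)/3})$. Orders add under multiplication, and a commutator lowers the order by one. A Hermitian symbol of this order obeys $\pm Z\le C\Lambda^k$. If its degree is below $2k$, Young's inequality gives $\pm Z\le\eta\Lambda^k+C_\eta\Omega^{2k/3}$.

### B. Mean-field passage through zero

Near a zero of the drive, the leading MF equation is $\partial_\theta\alpha=2iU|\alpha|^2\alpha-iF$. Define

$$r_0=(\lambda A/2U^2)^{1/5},\qquad\ell=2Ur_0^2\propto A^{2/5},\qquad s=\ell\sin\theta,$$

so that $F=r_0\ell s$. For $\alpha=r_0z$ and small $\theta$, the equation becomes

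$$dz/ds=i(|z|^2z-s),\qquad z=x+iy.\tag{7}$$

It is invariant under $z(s)\to-z^*(-s)$. The next lemma shows that a solution which is adiabatic for $s\to+\infty$ differs from its mirror image. The passage is therefore nonadiabatic.

**Lemma 1.** Equation (7) has a solution with

$$z=s^{1/3}+O(s^{-4/3}),\qquad z'=\tfrac13s^{-2/3}+O(s^{-7/3})\qquad(s\to\infty)$$

and $x>0$ on $[-s_0,\infty)$, for some $s_0\in(0,1)$.

*Proof.* Put $z=s^{1/3}\varrho e^{-i\psi}$ and $\epsilon=1/(3s^{5/3})$. Then

$$5\epsilon^2\frac{d\varrho}{d\epsilon}=\epsilon\varrho-\sin\psi,\qquad5\epsilon^2\frac{d\psi}{d\epsilon}=\varrho^2-\frac{\cos\psi}{\varrho}.$$

Use the norm $\|\delta\|^2=3\delta\varrho^2+\delta\psi^2$. For $\epsilon\le1/3$, consider the box

$$-0.35\epsilon\le\varrho-1\le0.57\epsilon,\qquad0\le\psi\le1.6\epsilon-\epsilon^2.$$

The Jacobian of the right-hand sides has the quadratic form $3\epsilon\,\delta\varrho^2+(\sin\psi/\varrho)\delta\psi^2+\Gamma\,\delta\varrho\,\delta\psi$, where

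$$\Gamma=(\varrho-1)^2(2\varrho+1)/\varrho^2+(1-\cos\psi)(3-\varrho^{-2}).$$

In the box, $\sin\psi/\varrho\le1.6\epsilon-0.44\epsilon^2$ and

$$0\le\Gamma\le(3.6\times0.57^2+2.3\times1.6^2/2)\epsilon^2\le4.12\epsilon^2.$$

Since $|\delta\varrho\,\delta\psi|\le\|\delta\|^2/(2\sqrt3)$, the form is at most $1.85\epsilon\|\delta\|^2$. Within the box, the distance between a solution and a trial curve with residual $E$ therefore obeys

$$5\epsilon^2\,d\|\delta\|/d\epsilon\le1.85\epsilon\|\delta\|+\|E\|.\tag{8}$$

*Existence.* The curve $(1+3\epsilon^2/2,\epsilon)$ has $E=O(\epsilon^3)$. By Eq. (8), solutions started on it at $\epsilon_j\to0$ stay within $C\epsilon^2$ of it for small $\epsilon\ge\epsilon_j$. A subsequence converges to a solution with $\varrho=1+O(\epsilon^2)$ and $\psi=\epsilon+O(\epsilon^2)$. With Eq. (7), this gives the asymptotics.

*The range $s\ge1$.* Compare this solution with $\varrho_0=1+\eta$ and $\psi_0=\epsilon-\epsilon^2$, where $\eta=4\epsilon^2/3-2\epsilon^3\in[0,2\epsilon/9]$. The residuals are

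$$\begin{aligned}E_1&=-\epsilon^2(1-12\epsilon+28\epsilon^2)-(\psi_0-\sin\psi_0),\\E_2&=\epsilon^2(1-4\epsilon)-(\eta^3+1-\cos\psi_0)/\varrho_0.\end{aligned}$$

We have $0\le\psi_0-\sin\psi_0\le\epsilon^3/6$, $\eta^3\le0.004\epsilon^2$, and $0.46\psi_0^2\le(1-\cos\psi_0)/\varrho_0\le\psi_0^2/2$. Hence $|E_1|\le\epsilon^2$, $|E_2|\le0.56\epsilon^2$, and $\|E\|\le1.83\epsilon^2$.

While $\|\delta\|\le0.6\epsilon$, the solution lies in the box, and Eq. (8) gives $\|\delta\|\le1.83\epsilon/3.15<0.6\epsilon$. The bound therefore persists up to $\epsilon=1/3$, and $x>0$ for $s\ge1$. At $s=1$ it gives $0.95\le\varrho\le1.19$, $\cos\psi\ge0.91$, and

$$\psi+\tfrac78\varrho^2\le\tfrac29+\tfrac78\left(\tfrac{29}{27}\right)^2+|\delta\psi|+2|\delta\varrho|\le1.232+0.2\sqrt{7/3}<\frac\pi2.\tag{9}$$

*The range $0\le s\le1$.* Since $\big|d|z|/ds\big|\le s$, we have $z\ne0$ here. The quantity $|z|^4/4+s(4/3-x)$ has derivative $4/3-x$. At $s=1$ it is below $0.76<(4/3)^4/4$. Following it backward shows that $|z|<4/3$ throughout.

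Suppose that $x$ has a largest zero $s_*\in[0,1)$. The angle $\phi=\pi/2-\psi$ satisfies

$$\phi'=|z|^2-s\sin\phi/|z|,\qquad|z|'=s\cos\phi.$$

Since $\phi'>0$ at a zero of $x$, we must have $\phi(s_*)=0$. If $|z|\le M\le4/3$, then $\phi'\le M^2-3s\phi/7$ as long as $\phi\le\pi/2$. The function $M^2(s-s^3/8)$ is a supersolution, so $\phi\le7M^2/8$.

The choice $M=4/3$ gives $\phi\le14/9<\pi/2$ on all of $[s_*,1]$. Then $|z|$ increases there, and we may take $M=|z(1)|$. The resulting bound $\phi(1)\le7|z(1)|^2/8$ contradicts Eq. (9). Thus $x>0$ on $[0,\infty)$, and continuity provides $s_0$. ∎

### C. Energy gain in the presence of quantum noise

Quantum fluctuations of the cavity contribute terms of order $A^{2/3}$ to the power, with no definite sign. We now show that the gain from the passages exceeds them. In this subsection $R=1$.

**Lemma 2.** For large $A$ there is a Hermitian symbol $G=\mathcal O(\Lambda^2)$ such that

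$$\mathcal A(A^2+G)\ge cA^{7/10}-CA^{2/3}\nu^3.\tag{10}$$

*Proof. Step 1: reference field.* For $s>-s_0$, take $x,y$ from Lemma 1 and set

$$\tilde\alpha=r_0[x(s)+i\cos\theta\,y(s)],\qquad\alpha_+=\tilde\alpha+\frac{\omega_p/3-i\kappa}{2U\tilde\alpha^*}.$$

For $s<s_0$, set $\alpha_-(\theta)=-\alpha_+(\theta+\pi)$. By the symmetry $(a,\beta)\to(-a,-\beta)$, it suffices to estimate $\alpha=\alpha_+$. Its modulus is comparable to $r=r_0\langle s\rangle^{1/3}$. Let

$$e=\partial_\theta\alpha-2iU|\alpha|^2\alpha+iF+(\kappa+i\omega_p)\alpha$$

be its MF residual. By Eq. (7),

$$\partial_\theta\tilde\alpha-2iU|\tilde\alpha|^2\tilde\alpha+iF=-\frac i\ell\left(r_0s^2y'+r_0sy-s^2y^2\tilde\alpha\right)=O(1).$$

The shift $\alpha-\tilde\alpha$ changes $2iU|\alpha|^2\alpha$ by $(\kappa+i\omega_p)\alpha+O(1/r)$, and its $\theta$ derivative is $O(r_0\langle s\rangle^{-4/3})$. With Lemma 1, we obtain

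$$\begin{gathered}|e|\le C(1+r_0\langle s\rangle^{-4/3}),\qquad|\nabla_\beta\alpha|\le Cr^{-2},\\ \sigma\equiv\frac{\partial_\theta\alpha}{\alpha}=\ell\cos\theta\left[\frac1{3\langle s\rangle}+O(\langle s\rangle^{-2})\right]+O(1).\end{gathered}\tag{11}$$

Scalar errors will be bounded by

$$\Sigma=\ell^{7/4}\langle s\rangle^{-1/12}+\ell^2\langle s\rangle^{-2}.$$

The average of $\Sigma$ over $\theta$ is $O(\ell^{5/3})$, and $r^2+r^2|e|^2+|e|^4\le C\Sigma$.

*Step 2: excitation energy.* With $d=a-\alpha$ and $m=n-|\alpha|^2$, define

$$D=m^2+2|\alpha|^2d^\dagger d=n^2-2|\alpha|^2(\alpha^*a+\alpha a^\dagger)+3|\alpha|^4.$$

Let $D_\pm$ be this operator for $\alpha_\pm$, set to zero where $\alpha_\pm$ is undefined. Up to linear and scalar terms, $h=-UD+\omega_pd^\dagger d$. Displacing Eq. (5) by $\alpha$ therefore gives $\mathcal A_0D=I_0+I_\sigma-I_e$, where

$$\begin{aligned}I_0&=-4\kappa m^2-4\kappa|\alpha|^2d^\dagger d+2\kappa n+\{m,(\kappa-i\omega_p)\alpha^*d+{\rm H.c.}\},\\I_\sigma&=\{m,\sigma^*\alpha^*d+\sigma\alpha d^\dagger\}+4({\rm Re}\,\sigma)|\alpha|^2d^\dagger d,\\I_e&=\{m,e^*a+ea^\dagger\}+2|\alpha|^2(e^*d+ed^\dagger).\end{aligned}$$

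Equation (6) bounds $\pm I_0$ and $\pm I_e$ by $C(D+\Sigma)$, and $\pm I_\sigma$ by $C|\sigma|(D+r^2)$. For the leading, real part of $\sigma$ we need an explicit constant. Equation (6) with $\eta=3/4$ gives

$$I_{\sigma=1}\ge-\tfrac34m^2-\tfrac43|\alpha|^2d^\dagger d-\tfrac83|\alpha|^2\ge-\tfrac34D-3|\alpha|^2.\tag{12}$$

*Step 3: each passage creates excitations.* Let $\vartheta(s)$ rise smoothly from 0 to 1 on $[-s_0/2,s_0/2]$, with $\vartheta'$ even. Define the bounded weights

$$f_+=\ell^{-1/4}\cos\theta\;\vartheta(s)\exp\int_0^s\left(\frac1{4\langle s'\rangle}+\frac{C_1}{\langle s'\rangle^2}\right)ds',\qquad f_-(\theta)=f_+(\theta+\pi).$$

Take $C_1$ large. By Eqs. (11) and (12), the derivative of the exponential compensates all negative terms of $f_+I_\sigma$ that are proportional to $\ell\cos\theta\,f_+D$. The accompanying scalar terms are $O(\ell^{3/4}\langle s\rangle^{-3/4}r^2)=O(\Sigma)$. Hence

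$$\mathcal A_0(f_\pm D_\pm)\ge c\,\ell^{3/4}\vartheta'(s)D_\pm-C(D_\pm+\Sigma).$$

Where $\vartheta'\ne0$, Lemma 1 gives

$${\rm Re}(\alpha_+-\alpha_-)=r_0[x(s)+x(-s)]+O(1/r_0)\ge cr_0.$$

Also $d_+^\dagger d_++d_-^\dagger d_-\ge|\alpha_+-\alpha_-|^2/2$. Thus $D_++D_-\ge c\ell^2$ there, and

$$\mathcal A_0(f_+D_++f_-D_-)\ge c\,\ell^{11/4}\vartheta'(s)-C(D_++D_-+\Sigma).\tag{13}$$

*Step 4: excitations feed the $b$ mode.* Let $\alpha_0/r_0$ be a smooth, real, odd function of $s$ that equals $s^{1/3}$ for $s\ge1$. Put $W=h-\kappa\alpha_0p$. Direct calculation gives

$$\begin{aligned}\kappa^{-1}(P+\mathcal A_0W)={}&4Un^2-Fq-U\alpha_0\{n,q\}+2\alpha_0F\\&-2(U+\omega_p)n+\omega_p\alpha_0q+(\kappa\alpha_0-\partial_\theta\alpha_0)p.\end{aligned}$$

For $|s|\le1$, $\alpha_0$ is $O(r_0)$, while $F$ and $\partial_\theta\alpha_0$ are $O(r_0^3)$. The right side is then at least $cn^2-C\ell^2$, and $D_\pm\le C(n^2+\ell^2)$.

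For $s\ge1$, define $d_0,m_0,D_0$ from $\alpha_0$. Since $F=2U\alpha_0^3$, the first line equals

$$U\left(2m_0^2+2\alpha_0^2d_0^\dagger d_0+2d_0^\dagger nd_0+2n-\alpha_0q\right)\ge U(D_0-\alpha_0^2).$$

By Eq. (6) and $p=i(d_0^\dagger-d_0)$, the second line is at least $-UD_0/2-C(r^2+\ell^2/s^2)$. Moreover,

$$D_+\le C(D_0+r^2|\alpha_+-\alpha_0|^2)\le C(D_0+\Sigma).$$

The case $s\le-1$ is symmetric. For all $\theta$ we conclude that

$$P+\mathcal A_0W\ge c(D_++D_-)-C\Sigma.\tag{14}$$

*Step 5: averaging over the cycle.* Add a small multiple $c'$ of Eq. (13) to Eq. (14). The right side is at least $c(D_++D_-)+B$, with the scalar $B=c\ell^{11/4}\vartheta'(s)-C\Sigma$. For large $A$, its angular average satisfies

$$\bar B\ge c\ell^{7/4}-C\ell^{5/3}\ge cA^{7/10}.$$

Put $S=\int_0^\theta(\bar B-B)\,d\theta'$ and $G=W+c'(f_+D_++f_-D_-)+S$. Then

$$P+\mathcal A_0G\ge c(D_++D_-)+cA^{7/10}.$$

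It remains to bound $\mathcal BG$. We have $S=O(A^{7/10})$, $\nabla S=O(A^{1/10})$, and $\nabla f_\pm=O(\ell^{3/4}/A)=O(A^{-7/10})$. By Eq. (11), $\nabla D_\pm=\mathcal O(\Lambda^{1/2})$, and the same holds for $\nabla W$. All terms of $\mathcal BG$ are thus $\mathcal O(\Lambda)$, except those of the form $(\nabla f)Dq+{\rm H.c.}$ Equation (6) bounds these by

$$\eta D+C_\eta A^{-7/5}qDq\le\eta D+C_\eta A^{3/5}\nu^3.$$

Taking $\eta$ small proves Eq. (10). ∎

### D. Escape estimate

We next control the factor $\nu^3$. Let $R$ depend on time, with $|\dot R|\le1$. Call a smooth weight $u(A,t)>0$ of polynomial growth *admissible* if

$$|\nabla^iu|\le Cu\,\Omega^{-0.99i}\quad(i=1,2),\qquad|\partial_t\nabla^iu|\le Cu/\Omega\quad(i=0,1).$$

Multiplication by a power of $\Omega$ preserves admissibility.

**Lemma 3.** Let $u$ be admissible and $j\ge1$ an integer. Take $R$ large, depending on $j$ and the admissibility constants.

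(a) There is a symbol $M_j[u]$ with $u(c\Lambda^{4j}-C\Omega^{8j/3})\le M_j[u]\le Cu\Lambda^{4j}$ and

$$(\partial_t+\mathcal A)M_j[u]\le u(-c\Lambda^{4j}+C\Omega^{8j/3}).\tag{15}$$

(b) If $u=-\partial w/\partial(A^2)$, there is a symbol $V$ with $-Cu\Omega^{1.98}\le V-w\le Cu\Omega^{4/3}\nu^4$ and

$$(\partial_t+\mathcal A)V\le\partial_tw-c_0u\Omega^{7/10}+Cu\Omega^2\,\mathbf 1_{A<R}.\tag{16}$$

The constant $c_0>0$ does not depend on $u$ or $R$.

*Proof.* (a) Since $h^{2j}$ commutes with $h$, the symbol $\mathcal Ah^{2j}$ equals $-8j\kappa U^{2j}n^{4j}$ plus terms $\mathcal O(\Lambda^{4j})$ of degree below $8j$. Hence

$$\mathcal Ah^{2j}\le-c\Lambda^{4j}+C\Omega^{8j/3}.$$

When $\mathcal B$ acts on the weight in $uh^{2j}$, it produces one term of higher degree, $u_1U^{2j}n^{4j}q$, where $u_1=i\lambda(\partial_{\beta^*}-\partial_\beta)u$. Because $-i[n^2,p]=\{n,q\}$, this term is cancelled by the choice

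$$M_j[u]=uh^{2j}-\tfrac14U^{2j-1}u_1\{n^{4j-1},p\}.$$

The remaining terms with derivatives of $u$ are $\mathcal O(\Lambda^{4j})$ times

$$\Omega^{1/3}|\nabla u|+|\nabla^2u|+|\partial_tu|+|\partial_t\nabla u|\le Cu\Omega^{-1/2}.$$

Here we used $|\partial_\theta u_1|\le C|\nabla u|$, which holds because $u$ is radial. These terms are absorbed for large $R$. The bounds on $M_j$ follow from the same power counting.

(b) Let $\vartheta_R$ be a smooth function of $A/R$ that rises from 0 to 1 on $[1/2,1]$. Put

$$V=w-u\vartheta_RG+C_2M_1[u\Omega^{0.69-8/3}].$$

Applying $\partial_t+\mathcal A$ to the first two terms gives

$$\partial_tw-u\vartheta_R\,\mathcal A(A^2+G)-u(1-\vartheta_R)P+u\Omega^{-0.99}\mathcal O(\Lambda^{5/2}).$$

Use Lemma 2, $\pm P\le C\Omega^{4/3}\nu^{1/2}$, and $5/3-0.99<0.69$. The expression is then at most

$$\partial_tw-cu\vartheta_RA^{7/10}+Cu\Omega^{0.69}\nu^4+Cu\Omega^2\mathbf 1_{A<R}.$$

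For large $C_2$, Eq. (15) replaces $\nu^4$ by a constant. Since $0.69<7/10$, Eq. (16) follows for large $R$. The bounds on $V$ follow from $\pm G\le C\Omega^{4/3}\nu^2$ and, by completing the square in $\nu^2$, from $8/3-0.69<1.98$. ∎

**Lemma 4.** There is $c_*>0$ such that, for every $\delta>0$, every smooth initial state and all $t\ge0$,

$${\rm Prob}_t(A\le c_*t^{10/13})\le\delta+C_\delta\left\langle(n+1)^4(1+A^2)^{-8}\right\rangle_0.\tag{17}$$

*Proof.* Take

$$R(t)=(R_0^{13/10}+c_1t)^{10/13},\qquad\xi=(A^2-4R^2)\Omega^{-1.99},\qquad w\propto\int_\xi^\infty\langle v\rangle^{-2000}dv,$$

with $w\to1$ as $\xi\to-\infty$. The derivative $\partial\xi/\partial(A^2)$ lies between two positive multiples of $\Omega^{-1.99}$, and $|\partial\xi/\partial(R^2)|\le C\Omega^{-1.99}$. Hence $u$ is admissible and comparable to $\langle\xi\rangle^{-2000}\Omega^{-1.99}$, and

$$\partial_tw\le Cu\,d(R^2)/dt\le Cc_1u\Omega^{7/10}.$$

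For small $c_1$, independent of $R_0$, the negative term in Eq. (16) dominates this. For $A<R$ we have $\xi\le-R^{0.01}$, so the last term in Eq. (16) is $O(R^{-19})$. Therefore

$$\langle w\rangle_t\le\langle V\rangle_0+CR_0^{-0.01}+C\int_0^\infty R(t')^{-19}dt'.$$

For large $R_0$, the last two terms add up to less than $\delta/2$. Finally, $w\ge1/2$ for $A\le2R$, and $V\le C(R_0)(n+1)^4(1+A^2)^{-8}$ at $t=0$. ∎

## IV. Long-time dynamics

### A. Absence of a steady state

Lemma 4 shows that states of large amplitude escape. We must exclude a subspace that is protected from this fate. This is not automatic, since the only jump operator is $a$. Suppose that $\rho$ is a steady state.

*Step 1: $\rho$ is smooth.* Apply Lemma 3(b) with constant $R$, $u=\Omega^{2j}(1+\Omega^2/L)^{-j-2}$ and $w(\infty)=0$. This weight is admissible uniformly in $L$, and $V$ is bounded below. For smooth initial states, the long-time average of $\langle u\Omega^{7/10}\rangle$ is therefore at most a constant $C_j$ independent of $L$.

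Since $u\Omega^{7/10}$ is bounded, this extends by trace-norm approximation to all states, including $\rho$. Letting $L\to\infty$ shows that all moments of $A$, and hence of $n_b$, are finite.

Let $\Pi_k$ project onto $n=k$. Stationarity of the population with $n<k$ and the Cauchy–Schwarz inequality give

$$2\kappa k\langle\Pi_k\rangle\le2\lambda\sqrt k\,\langle\Pi_k\rangle^{1/2}\langle X^2\Pi_{k-1}\rangle^{1/2}.$$

With $C_3=4\lambda^2/\kappa^2$, it follows that

$$k\langle\Pi_k\rangle\le C_3\langle(n_b+1)\Pi_{k-1}\rangle.\tag{18}$$

Since $(k+1)^j\le3k^j$ for $k\ge j$, we obtain $\langle(n+1)^j\rangle\le j^j+3C_3\langle(n_b+1)(n+1)^{j-1}\rangle$. Write $\|Z\|_j=\langle Z^j\rangle^{1/j}$. Hölder's inequality, applied first to sums truncated in $k$, gives

$$\|n+1\|_j\le j+3C_3\|n_b+1\|_j.\tag{19}$$

Thus $\rho$ is smooth.

*Step 2: the support of $\rho$.* Let $\mathcal D$ be the space of smooth vectors in the support of $\rho$. It contains all eigenvectors with nonzero eigenvalue. A finite combination $\psi$ of these satisfies $|\psi\rangle\langle\psi|\le C\rho$, and $\Phi_t$ preserves this inequality. By approximation, a state that starts in the support stays there, and its distribution of $A$ is tight uniformly in time.

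For such a state, the left side of Eq. (17) tends to 1. The Husimi average of $(1+A^2)^{-8}$ is a diagonal operator bounded by $C(n_b+1)^{-8}$. Taking $\delta=1/2$, we find

$$\|\psi\|^2\le C_4\langle\psi|(n+1)^4(n_b+1)^{-8}|\psi\rangle,\qquad\psi\in\mathcal D.\tag{20}$$

Let $Q$ project onto the kernel of $\rho$, and let $K=H-i\kappa n$. Differentiating $Q\Phi_t(|\psi\rangle\langle\psi|)=0$ at $t=0$ gives

$$-iQK|\psi\rangle\langle\psi|+2\kappa Qa|\psi\rangle\langle\psi|a^\dagger=0.$$

Multiplying by $Q$ on the right yields $Qa\psi=0$, and then $QK\psi=0$. So $\mathcal D$ is invariant under the algebra $\mathfrak A$ generated by $1$, $a$ and $K$. The photon number is unbounded on $\mathcal D$, because the term $\lambda Xa^\dagger$ in $K$ raises the highest photon number present and $X$ has no kernel.

*Step 3: the algebra raises $n_b$.* Adjoin a formal inverse of $a$, as in the faithful representation $a=z$, $a^\dagger=-\partial_z$ on Laurent polynomials. The elements $Za^{-L}$ with $Z\in\mathfrak A$ form an algebra $\mathfrak A'$. Indeed, $a^{-1}Z=Za^{-1}-a^{-1}[a,Z]a^{-1}$, and repeated commutators with $a$ terminate.

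Put $\varpi=\omega_p-i\kappa$ and $\mu=\lambda/2U$. The identity $[a,K]=-U(2n+1)a+\varpi a+\lambda X$ shows that $\tilde n=n-\mu Xa^{-1}$ belongs to $\mathfrak A'$. Using $a^\dagger=na^{-1}$, we find that $\mathfrak A'$ also contains

$$K+U\tilde n^2-\varpi\tilde n=n_b+\lambda Xa+\mu(U+\varpi)Xa^{-1}+U\mu^2X^2a^{-2}.\tag{21}$$

The map ${\rm ad}=[\tilde n,\cdot\,]$ multiplies $X^ja^k$ by $-k$, and ${\rm ad}({\rm ad}-1)n_b=-2\mu^2a^{-2}$. Hence ${\rm ad}({\rm ad}-1)({\rm ad}-2)$ sends Eq. (21) to $-6\lambda Xa$.

It follows in turn that $X$, $n$, $n_b$ and $b^\dagger=(X+[n_b,X])/2$ lie in $\mathfrak A'$. For any polynomial $Z$ in $n$ and $b^\dagger$, we therefore have $Za^L\in\mathfrak A$ for all large $L$. This last statement contains no inverse and holds on smooth vectors.

*Step 4: contradiction.* Fix $j$, and take $L$ so large that $b^{\dagger8(j-l)}(n+1)^{2l}a^L\in\mathfrak A$ for $0\le l<j$. Take expectations in the state proportional to $a^L\rho a^{\dagger L}$, which is nonzero by Step 2. This state obeys Eq. (18), and hence Eq. (19), with the same $C_3$. To see this, multiply Eq. (18) for $\rho$ at $k+L$ by $(k+L-1)!/(k-1)!$.

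Define $Y=\langle b^{8j}b^{\dagger8j}\rangle^{1/(8j)}$. Then $Y\ge[(8j)!]^{1/(8j)}\ge2j$ and $Y\ge\|n_b+1\|_{4j}$. Apply Eq. (20) to the above operators acting on the eigenvectors of $\rho$, and use

$$b^k(n_b+1)^{-8}b^{\dagger k}\le b^{k-8}b^{\dagger(k-8)}.$$

After $j$ applications, Eq. (19) gives

$$Y^{8j}\le C_4^j\|n+1\|_{4j}^{4j}\le C_4^j\left[(2+3C_3)Y\right]^{4j}.$$

Thus $(2j)^4\le Y^4\le C_4(2+3C_3)^4$ for every $j$, which is impossible. There is no steady state. ∎

We use this result in the following form.

**Lemma 5.** If states $\rho_k$ satisfy ${\rm Tr}(\rho_k\mathcal L^\dagger Z)\to0$ for every finite Fock matrix $Z$, then all matrix elements of $\rho_k$ tend to zero.

*Proof.* An elementwise limit point $\rho_\infty$ is positive and has trace at most one. Since $\mathcal L^\dagger Z$ is a finite matrix, ${\rm Tr}(\rho_\infty\mathcal L^\dagger Z)=0$. The map $\mathcal L^\dagger-2\kappa$ is a Lindblad generator with jump operator $a^\dagger$, so finite matrices form a core for it in trace norm (Sec. II A). Hence ${\rm Tr}(\rho_\infty\Phi_t^\dagger Z)$ is constant in $t$. Then $\rho_\infty$ is stationary and must vanish. ∎

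### B. Growth and coherence

By trace-norm approximation, it suffices to prove parts 1–3 for smooth initial states. Lemma 3(a), with constant $R$ and $u=\Omega^{-8j/3}$, gives $d\langle M_j\rangle/dt\le C-c\langle M_j\rangle$. Hence

$$\sup_t\langle\nu^{4j}\rangle_t<\infty\quad\text{for every }j.\tag{22}$$

The time averages $\bar\rho_T=T^{-1}\int_0^T\rho_t\,dt$ satisfy the hypothesis of Lemma 5. The event $\{A\le L,\ n\le L'\}$ is represented by a compact operator, so its probability in $\bar\rho_T$ tends to zero. By Eq. (22), the event $\{A\le L,\ n>L'\}$ has probability at most $C_L/L'^4$. Thus $A\to\infty$ in probability in $\bar\rho_T$.

Using Eq. (22) again, the time average of $\langle(n+1)^4(1+A^2)^{-8}\rangle$ tends to zero. Choose a time at which this expectation is below $\delta/C_\delta$, and apply Lemma 4 from that time on. Since $\delta$ is arbitrary, part 1 follows with $c=c_*/2$.

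For part 2, we have $\mathcal L^\dagger\Theta^\dagger=i\Theta^\dagger+Z$ with $Z=i\lambda q[X,\Theta^\dagger]$. The matrix elements of $[X,\Theta^\dagger]$ are differences of consecutive square roots, so $ZZ^\dagger\le C(n+1)/(n_b+1)$. The Cauchy–Schwarz inequality in a Stinespring dilation of $\Phi_\tau$ gives $|{\rm Tr}[Z\Phi_\tau(\Theta\rho_t)]|^2\le\langle ZZ^\dagger\rangle_{t+\tau}$. Therefore

$$|g(t,\tau)-e^{i\tau}g(t,0)|\le C\tau\sup_{t'\ge t}\left\langle\frac{n+1}{n_b+1}\right\rangle_{t'}^{1/2}.\tag{23}$$

By Jensen's inequality, the expectation is at most $2\langle(n+1)/(1+A^2)\rangle_{t'}$. This tends to zero by part 1 and Eq. (22). Also $g(t,0)=1-{\rm Prob}_t(n_b=0)\to1$. ∎

### C. Waveform

Let $\mathfrak m$ be a limit point of the distribution of $(\zeta,\theta)$ in $\bar\rho_T$. We cut off all symbols smoothly at small $A$. Equation (22) and the divergence of $A$ imply that polynomial moments converge and that operator ordering is irrelevant in the limit. In particular, $-hA^{-4/3}$ becomes

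$$E(\zeta,\theta)=U|\zeta|^4-4\lambda\sin\theta\,{\rm Re}\,\zeta.$$

If $\langle Z\rangle_t$ is bounded, the time average of $\langle\mathcal AZ\rangle_t$ vanishes. We use this for two families of symbols. The first is $Z=A^{-2/3}f(aA^{-1/3},a^\dagger A^{-1/3},\theta)$, with $f$ a polynomial, for which only $i[h,Z]$ survives. The second is $Z=\varphi(\theta)(-hA^{-4/3})^j$, for which this commutator vanishes exactly and $\mathcal BZ$ is $O(A^{-2/3})$ times a power of $\nu$. We obtain

$$\int\{E,f\}_{\rm P}\,d\mathfrak m=0,\qquad\int(\partial_\theta-\kappa\,\zeta\cdot\nabla_\zeta)\left[\varphi(\theta)E^j\right]d\mathfrak m=0,\tag{24}$$

where $\{\,,\}_{\rm P}$ is the Poisson bracket in the $\zeta$ plane.

The case $j=0$ shows that $\theta$ is uniform. Next, choose $E_0\ge|\min E|$ such that $\partial_\theta E-\kappa\zeta\cdot\nabla E\le-1$ for $E\ge E_0$. For $\varphi=1$, odd $j$ and $E_1>E_0$, Eq. (24) gives

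$$E_1^{j-1}\,\mathfrak m(E>E_1)\le CE_0^{j-1}.$$

Letting $j\to\infty$ shows that $\mathfrak m$ has compact support. Equation (24) then extends from polynomials to $C^1$ functions.

For each $\theta$, the function $E$ is strictly convex in $\zeta$, with its minimum at Eq. (4). Each higher level set is a single periodic orbit of the Hamiltonian flow of $E$. By the first identity in Eq. (24), the conditional measure on it is proportional to $dl/|\nabla E|$. The enclosed area $J(E,\theta)$ satisfies

$$\partial_EJ=\oint\frac{dl}{|\nabla E|},\qquad\partial_\theta J=-\oint\frac{\partial_\theta E\,dl}{|\nabla E|},\qquad2J=\oint\frac{\zeta\cdot\nabla E\,dl}{|\nabla E|}.$$

The orbit average of $(\partial_\theta-\kappa\zeta\cdot\nabla)J(E(\zeta,\theta),\theta)$ is therefore $-2\kappa J$. The second identity now gives $\int J\,\Psi'(J)\,d\mathfrak m=0$ for every smooth nondecreasing $\Psi$ that vanishes near zero. Hence $J=0$ almost surely, which is Eq. (4). All limit points coincide, and the theorem is proved. ∎

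### D. Weak damping

The loss of $b$ adds $\gamma(-A\partial_A+2\partial_\beta\partial_{\beta^*})$ to $\mathcal A$. The bound on $\mathcal Ah^{2j}$ in Lemma 3 keeps its form, and Young's inequality gives

$$\mathcal A(A^{4j}+h^{2j})\le C_\gamma-c_\gamma(A^{4j}+n^{4j}).$$

Time averages are therefore tight, so steady states exist. The approximation argument of Sec. IV A, Step 1, shows that they are all smooth.

For $u=\Omega^{-8j/3}$, the new term changes Eq. (15) by $\gamma u\,\mathcal O(\Lambda^{4j})$. The moments in Eq. (22) are thus bounded in the steady states, uniformly for small $\gamma$. Lemma 5 applies as $\gamma\to0$, so $A\to\infty$ in probability.

The loss adds an operator of norm at most $\gamma$ to $\mathcal L^\dagger\Theta^\dagger$, and hence at most $\gamma\tau$ to Eq. (23). Its contribution to the expectations leading to Eq. (24) is $O(\gamma)$. The arguments of Secs. IV B and IV C now prove Corollary 1. ∎

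### E. Three-mode model

Put $\epsilon=(U/\omega_{20})^{1/2}$ and take $\chi>0$ without loss of generality. The unitary $\exp[\epsilon n(\hat c^\dagger-\hat c)]$ tends strongly to the identity. It transforms the three-mode generator into $\mathcal L_\epsilon-i\omega_{20}[\hat c^\dagger\hat c,\cdot\,]$, where $\mathcal L_\epsilon$ is Eq. (3) with $a$ replaced by $ae^{-\epsilon(\hat c^\dagger-\hat c)}$.

On $\rho_t\otimes|0\rangle\langle0|$ the commutator vanishes. For smooth $\rho_t$, the action of $\mathcal L_\epsilon-\mathcal L$ on this state is $O(\epsilon)$ in trace norm, uniformly on bounded time intervals. Duhamel's formula, applied to $\rho_t$ and then to $\Phi_\tau(\Theta\rho_t)$, proves (a).

For (b), take any sequence of initial states with $\omega_{20},T\to\infty$. Test the transformed time averages against $Z\otimes|k\rangle\langle k|$, where $Z$ is a finite matrix. The commutator again vanishes, and

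$$\mathcal L_\epsilon^\dagger(Z\otimes|k\rangle\langle k|)\to(\mathcal L^\dagger Z)\otimes|k\rangle\langle k|$$

in norm. Every diagonal block $\langle k|\rho_\infty|k\rangle$ of a limit point therefore vanishes, by the proof of Lemma 5. ∎

## V. Conclusions

We have shown that the noise-induced temporal order suggested in Ref. [3] is an exact property of the minimal model in its Kerr limit, at every nonzero coupling. The NP, the SR phase and the small LCs of MF theory are all transient at finite $N$. The long-time state is a coherent, sign-changing oscillation with the waveform (4). Its amplitude grows without bound if the atomic mode is undamped, and weak damping turns it into a steady state.

The result has three limitations. First, it gives no estimate of the waiting time, which we expect to be exponentially long in $N$ when the system starts at a stable fixed point. Second, Corollary 2 requires large $\omega_{20}$ and does not settle the value $\omega_{20}=4\omega_{10}$ simulated in Ref. [3]. Third, the minimal model treats $b$ as harmonic, whereas in a condensate depletion intervenes once $n_b$ is comparable to $N$.

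The exponent $10/13$ is only a lower bound. Heuristically, each passage leaves an action of order $A^{2/5}$ at a Kerr frequency of order $A^{2/3}$, which suggests $A\sim t^{15/14}$. We have not proved this sharper law.
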